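\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RN}{\operatorname{R}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\title{A computer-free proof that crown graphs maximise\\
the representation number of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-representable if its edges are the alternating pairs of a word
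containing $k$ copies of each vertex, and the smallest such $k$ is its
representation number. Colbrook and Drysdale showed that this number is at most
$\lceil N/4\rceil$ for bipartite graphs of order $N\ge9$, so that crown graphs
are extremal. Their proof depends on two large machine-generated refutations.
We give a short proof of the full theorem in which every step can be checked by
hand. For parts of equal even size, it divides according to whether some vertex
has exactly two non-neighbours in the opposite part. If none does, a random
pairing of one part yields the word, even in the smallest case. Otherwise we
modify two blocks of the word around that vertex. The modified word also covers
all other part sizes.
\end{abstract}

\section{Introduction}
Two letters \emph{alternate} in a word if, after all other letters are erased,
no two consecutive letters are equal. A word on the vertex set of a graph $G$
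\emph{represents} $G$ if its alternating pairs are exactly the edges. The graph
is \emph{$k$-representable} if it is represented by a \emph{$k$-uniform} word,
meaning one with $k$ copies of every vertex. The smallest positive $k$ with this
property is the \emph{representation number} $\RN(G)$.

Removing a perfect matching from $K_{n,n}$ leaves the \emph{crown graph}
$H_{n,n}$. By a theorem of Glen, Kitaev and Pyatkin~\cite{GKP},
\begin{equation}\label{eq:crown}
 \RN(H_{n,n})=\ceil{n/2}\qquad(n\ge5).
\end{equation}
It was conjectured in~\cite{GKP}, and again by Akg\"un, Gent, Kitaev and
Zantema~\cite{AKGZ}, that no bipartite graph of the same order needs more copies.
Colbrook and Drysdale~\cite{CD} confirmed this by proving the theorem below with
computer assistance. Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main}
Every finite simple bipartite graph $G$ of order $N\ge9$ satisfies
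\[
 \RN(G)\le\ceil{N/4}.
\]
\end{theorem}

No assumption is made on connectedness, on the sizes of the parts, or on the
neighbourhoods being distinct or nonempty.

\begin{corollary}\label{cor:crown}
For $n\ge5$, the largest representation number of a bipartite graph of order
$2n$ is $\lceil n/2\rceil$, and $H_{n,n}$ attains it.
\end{corollary}
\begin{proof}
Take $N=2n$ in Theorem~\ref{thm:main} and compare with~\eqref{eq:crown}.
\end{proof}

The only external result used in our proof of Theorem~\ref{thm:main} is one case
of Tur\'an's theorem~\cite{Turan}: a graph on eight vertices with no $K_4$ has at
most $21$ edges.

\subsection{Previous work and the simplification}
Mozhui and Krishna~\cite{MK} introduced the underlying construction. They split
one part into pairs, take a block $xyxy$ for each pair, and insert every vertex
of the other part once in each block. Their work left open the case in which
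both parts have size $2k$.

Colbrook and Drysdale~\cite{CD} record the insertion positions of a vertex as a
vector, and show that the construction succeeds if no vector is smaller than
another in every coordinate. They analyse the optional positions through a
system of implications, and apply separate probability estimates for $k=5$, for
$k=6,7$ and for $k\ge8$. For $k=3$ and $k=4$, they generate catalogues of
obstructions and refute Boolean formulas with $222{,}795$ and $38{,}240$ clauses
by computer. Two further arguments cover the other part sizes. Their proof has
been formalised in Lean, and we know of no other.

We retain the blocks of~\cite{MK}. From~\cite{CD} we take the vector criterion
and the idea of choosing the pairing at random, with the accompanying count of
comparable pairs. Our rule for the optional positions combines rules
from~\cite[Section~3]{MK} and~\cite[Section~3]{CD}. Nested letters were used for
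chains of neighbourhoods in~\cite[Section~4]{MK}, and Lemma~\ref{lem:peak} is
related to the distinguished coordinate of~\cite[Section~3]{CD}. Everything
needed from these sources is proved below.

The new step is to isolate the vertices with exactly two non-neighbours in the
opposite part. In their absence, one fixed rule and a union bound suffice for
every $k\ge3$. If such a vertex exists, we pair the part that \emph{contains}
it and realise its two nonedges in two different blocks. The implication system,
the catalogues and both certificates are then unnecessary. Because we change the
word, we bypass the finite assertions of~\cite[Section~5]{CD} and do not reprove
them.

\subsection{Outline of the proof}
Let $A\sqcup B$ be a bipartition and put $k=\lceil N/4\rceil$. There are four
steps.
\begin{enumerate}[label=(\roman*)]
\item \emph{Pass from words to vectors.} We fix one of two words on $A$, the
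plain frame or the nested frame, and insert the letters of $B$. It is enough
that no two vectors of positions are strictly comparable
(Section~\ref{sec:frames}).
\item \emph{List the obstructions.} An explicit choice of positions leaves two
types of obstruction in the plain frame and three in the nested frame
(Section~\ref{sec:signs}).
\item \emph{Label at random.} If $|A|=|B|=2k$ and no vertex has exactly two
non-neighbours, a random plain frame works with positive probability
(Section~\ref{sec:prob}).
\item \emph{Use the nested frame.} In every other case, $B$ has too few vertices
to obstruct all nested frames (Sections~\ref{sec:two} and~\ref{sec:all}).
\end{enumerate}

\subsection{Conventions}
Throughout, $k\ge3$. A \emph{non-neighbour} of a vertex $v$ always lies in the
part opposite to $v$. The set of these vertices is the
\emph{non-neighbourhood} $M(v)$. For vectors, $d<d'$ means strict inequality in
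every coordinate.

If two letters occur equally often and alternate, their restriction begins and
ends with different letters. We may therefore read uniform words cyclically.
Erasing a letter from a representing word deletes the corresponding vertex, so
$k$-representability passes to induced subgraphs.

\section{From non-neighbourhoods to words}\label{sec:frames}
Assume $|A|=2k$. A \emph{frame} consists of $k$ blocks $L_i\mid R_i$, with
indices read modulo $k$. Here $L_i$ and $R_i$ are words on $A$, and the bar marks
the gap between them. We use two frames, each determined by a labelling of the
vertices of $A$ by the $2k$ symbols appearing in it:
\begin{center}
\begin{tabular}{lccc}
\toprule
Frame & Block $i\le k-2$ & Block $k-1$ & Block $k$\\
\midrule
plain & $x_iy_i\mid x_iy_i$ & $x_{k-1}y_{k-1}\mid x_{k-1}y_{k-1}$
      & $x_ky_k\mid x_ky_k$\\
nested & $x_iy_i\mid x_iy_i$ & $xzy\mid xy$ & $za\mid az$\\
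\bottomrule
\end{tabular}
\end{center}
The two letters repeated in a block form its \emph{pair}, and the pairs
partition $A$. In both frames, $R_i$ and $L_{i+1}$ share no letter. Let $D_i$
list the remaining letters of $A$ once each, with all letters $y,y_j$ placed
before all letters $x,x_j$. Thus $R_iD_iL_{i+1}$ is a permutation of $A$.

Number the gaps of block $i$ from left to right by $-|L_i|,\ldots,|R_i|$, so that
the bar is gap $0$. Each $b\in B$ will be inserted in one gap $d_i(b)$ of each
block, giving a vector $d(b)=(d_1(b),\ldots,d_k(b))$. We say that $b$
\emph{passes} the letters of $A$ lying between this gap and the bar. The first
lemma, which is essentially~\cite[Lemma~2.1]{CD}, orders the letters that share
a gap.

\begin{lemma}[Breaking ties]\label{lem:ties}
Suppose that no $b,c\in B$ satisfy $d(b)<d(c)$. Then there are permutations
$\pi_1,\ldots,\pi_k$ of $B$, with $d_i$ nondecreasing along $\pi_i$, such that no
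letter precedes another in all of them.
\end{lemma}
\begin{proof}
Sort $\pi_1$ by increasing $d_1$, then by decreasing $d_2$, and then arbitrarily.
For $i\ge2$, sort $\pi_i$ by increasing $d_i$, and put tied letters in the order
opposite to $\pi_1$. If $b$ precedes $c$ throughout, then $d_i(b)<d_i(c)$ for all
$i\ge2$. In particular $d_2(b)<d_2(c)$, so the rule for $\pi_1$ forces
$d_1(b)<d_1(c)$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}[A word from a frame]\label{lem:word}
Fix either frame. Suppose that, for each $b\in B$, the letters passed by $b$ in
at least one block are exactly those of $M(b)$. If no $b,c\in B$ satisfy
$d(b)<d(c)$, then $G$ is $k$-representable.
\end{lemma}
\begin{proof}
Form $W_i$ from $L_iR_i$ by inserting each $b\in B$ in gap $d_i(b)$, so that the
letters of $B$ appear in the order $\pi_i$ of Lemma~\ref{lem:ties}. Put
\[
 w=W_1D_1W_2D_2\cdots W_kD_k.
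\]
The restriction of $w$ to $B$ is $\pi_1\cdots\pi_k$. Read cyclically, its
restriction to $A$ is the product of the $k$ permutations $R_iD_iL_{i+1}$. Hence
$w$ is $k$-uniform. In a product of permutations, two letters alternate only if
their order is the same in every factor. So no two letters of $B$ alternate.

Let $s,t\in A$ belong to different pairs, named so that $t\ne z$ if the frame is
nested. The block in which $s$ occurs twice omits $t$, so these letters do not
alternate. The pair $z,a$ fails to alternate in $zaaz$. Any other pair, say that
of block $i$, occurs in opposite orders in $R_i$ and $D_{i+1}$; the word
$D_{i+1}$ contains the pair because $k\ge3$. So no two letters of $A$ alternate.

Finally, let $s\in A$ and $b\in B$. Let $e_i$ be the sign of $d_i(b)$ if $b$
passes $s$ in block $i$, and let $e_i=0$ otherwise. There is one copy of $s$
between bars $i$ and $i+1$. Consequently there are $1-e_i+e_{i+1}$ copies of $s$
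between the copies of $b$ in blocks $i$ and $i+1$, and $s,b$ alternate if and
only if all the $e_i$ are equal. Since $s$ occurs in at most two blocks, some
$e_i$ is zero. Thus $s$ and $b$ alternate if and only if $b$ never passes $s$,
that is, if and only if they are adjacent.
\end{proof}

\section{Choosing the signs}\label{sec:signs}
In a block $x_iy_i\mid x_iy_i$, we make $b$ pass exactly its non-neighbours in
the pair:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 M(b)\cap\{x_i,y_i\}&\{y_i\}&\varnothing&\{x_i\}&\{x_i,y_i\}\\ \hline
 d_i(b)&-1&0&1&\pm2
\end{array}
\end{equation}
An entry arising from the last column is \emph{free}. Given a vector with at
least two coordinates, we fix its free entries by the following
\emph{sign rule}.
\begin{itemize}
\item If there are several free entries, the first is $-2$ and the others are
$2$.
\item A single free entry is $-2$ if some other entry is positive, and is $2$
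otherwise.
\end{itemize}
In either case,
\begin{equation}\label{eq:mixed}
 \text{a vector with a free entry has a positive entry and a nonpositive entry.}
\end{equation}

\subsection{The plain frame}
Define $d(b)$ by~\eqref{eq:table} and the sign rule. Then $b$ passes exactly
$M(b)$, so only strict comparisons can prevent the use of Lemma~\ref{lem:word}.

\begin{lemma}[Obstructions in the plain frame]\label{lem:plain}
Suppose that $d(b)<d(c)$ and $|M(c)|\ne2$. Then one of the following holds.
\begin{enumerate}
\item[\textup{(P)}] We have $M(b)\subseteq\{y_1,\ldots,y_k\}$ and
$M(c)\subseteq\{x_1,\ldots,x_k\}$, and $M(b)\cup M(c)$ meets every pair.
\item[\textup{(Q)}] For some $i\ne j$, we have
$M(b)=\{x_i,x_j\}\cup\{y_l:l\ne j\}$ and $M(c)=\{y_i,x_j,y_j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If neither vector has a free entry, each $(d_i(b),d_i(c))$ is $(-1,0)$, $(-1,1)$
or $(0,1)$. This is~(P).

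Suppose there is a free entry. No entry of $d(b)$ is $2$ and no entry of $d(c)$
is $-2$, so each vector has at most one free entry. If $d(b)$ has one, it has a
positive entry by~\eqref{eq:mixed}, and $d(c)$ equals $2$ in that coordinate.
Thus in all cases $d_j(c)=2$ for some $j$. By the sign rule, the other entries of
$d(c)$ lie in $\{-1,0\}$. They are not all zero, since $|M(c)|\ne2$. Choose $i$
with $d_i(c)=-1$; then $d_i(b)=-2$. For $l\ne i,j$, the inequalities
$-1\le d_l(b)<d_l(c)\le0$ give $d_l(b)=-1$ and $d_l(c)=0$. Finally, $d_j(b)=1$
by~\eqref{eq:mixed}. This is~(Q).
\end{proof}

\subsection{The nested frame}
In the block $za\mid az$, a letter can pass $a$, or both $a$ and $z$, in either
direction. It cannot pass $z$ alone. The copy of $z$ in the preceding block lets
us accommodate one vertex that would need to do so. Call a labelling of the
nested frame \emph{admissible} if either
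\begin{itemize}
\item $M(z)\subseteq M(a)$; or
\item $M(z)\setminus M(a)$ consists of one \emph{exceptional vertex} $u$, and
$M(u)=\{z,y\}$ or $M(u)\supseteq\{z,y,x_1\}$.
\end{itemize}

Fix an admissible labelling. For $i\le k-2$, define $d_i(b)$
by~\eqref{eq:table}. For a nonexceptional vertex $b$, put
\[
 d_{k-1}(b)=-1,\ 0,\ 1,\ 2\quad\text{when}\quad
 M(b)\cap\{x,y\}=\{y\},\ \varnothing,\ \{x\},\ \{x,y\},
\]
respectively. For the exceptional vertex, put $d_{k-1}(u)=-3$ if $x\in M(u)$, and
$d_{k-1}(u)=-2$ otherwise. No entry in coordinate $k-1$ is regarded as free. Now
apply the sign rule to the vector $(d_1(b),\ldots,d_{k-1}(b))$, and write
$b\prec c$ if $d_i(b)<d_i(c)$ for all $i\le k-1$.

The last coordinate is still to be chosen. Define the \emph{height} of $b\in B$
by
\begin{equation}\label{eq:height}
 h(b)=\begin{cases}
 0,&a\notin M(b),\\
 1,&a\in M(b),\ z\notin M(b),\\
 2,&a,z\in M(b).
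 \end{cases}
\end{equation}
With either choice $d_k(b)=\pm h(b)$, the letters passed by $b$ are exactly those
of $M(b)$. Indeed, $u$ passes $z$ in block $k-1$, while every other non-neighbour
of $z$ has height $2$. A \emph{peak} is a chain $b\prec v\prec c$ with
$h(v)>h(b)$ and $h(v)>h(c)$.

\begin{lemma}[The last coordinate]\label{lem:peak}
If an admissible labelling has no peak, then $G$ is $k$-representable.
\end{lemma}
\begin{proof}
Mark $v\in B$ if there is a vertex $b\prec v$ with $h(b)<h(v)$. Put
$d_k(v)=-h(v)$ if $v$ is marked, and $d_k(v)=h(v)$ otherwise. By
Lemma~\ref{lem:word}, it suffices to show that $b\prec c$ implies
$d_k(b)\ge d_k(c)$.

If $h(b)<h(c)$, then $c$ is marked. If $h(b)>h(c)$, then $b$ is unmarked, as
otherwise it would be the middle of a peak. If $h(b)=h(c)$ and $b$ is marked,
then so is $c$, by transitivity of $\prec$. The inequality follows in each case.
\end{proof}

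To describe the possible peaks, put $X=\{x_1,\ldots,x_{k-2}\}$,
$Y=\{y_1,\ldots,y_{k-2}\}$ and $M'(b)=M(b)\setminus\{z,a\}$.

\begin{lemma}[Obstructions in the nested frame]\label{lem:chains}
Let $b\prec v\prec c$ in an admissible labelling. Then $v$ and $c$ are
nonexceptional, and the chain has one of the following types.
\begin{center}
\upshape
\begin{tabular}{cccc}
\toprule
Type & $M'(b)$ & $M'(v)$ & $M'(c)$\\
\midrule
I & $Y\cup\{y\}$ & $\varnothing$ & $X\cup\{x\}$ or $X\cup\{x,y\}$\\
II & $Y$ or $Y\cup\{y\}$ & $\{x\}$ & $X\cup\{x,y\}$\\
III & $\{y\}$ & $\{x_1,y\}$ & $\{x_1,y_1\}$\\
\bottomrule
\end{tabular}
\end{center}
In types \textup{I} and \textup{II}, the vertex $b$ is nonexceptional. In type
\textup{III}, it is exceptional and $k=3$.
\end{lemma}
\begin{proof}
Only the first $k-1$ coordinates are considered here. An exceptional vertex has
the smallest entry in coordinate $k-1$, so it cannot be $v$ or $c$. Since no
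entry exceeds $2$, all entries of $b$ are nonpositive. By~\eqref{eq:mixed}, none
of them is free.

Suppose $b$ is nonexceptional. Its entries are then at least $-1$, so all entries
of $c$ are positive. By~\eqref{eq:mixed}, none of these is free either. Hence the
entries of $b,v,c$ are $(-1,0,1)$ in each coordinate $i\le k-2$. In coordinate
$k-1$, they are $(-1,0,1)$ or $(-1,0,2)$, giving type~I, or else $(0,1,2)$ or
$(-1,1,2)$, giving type~II.

Suppose $b$ is exceptional. Its first entry is neither positive nor free, so
$x_1\notin M(b)$. Admissibility gives $M(b)=\{z,y\}$. The entries of $b,v,c$ are
therefore $(0,1,2)$ in each coordinate $i\le k-2$. Thus $c$ has $k-2$ free
entries, all equal to $2$. The sign rule allows this only if $k=3$ and
$d_2(c)\le0$. Since $v$ is nonexceptional, it follows that $d_2(v)=-1$ and
$d_2(c)=0$. This is type~III.
\end{proof}

\begin{example}
Let $k=3$, and let the vertices $1,\ldots,6$ of $B$ have non-neighbourhoods
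\[
 \{x_1\},\quad\{y_1\},\quad\{x\},\quad\{z,y\},\quad\{y,a\},\quad\{z,a\}.
\]
Vertex $4$ is exceptional, and there is no peak. The six vectors are
\[
 (1,0,0),\quad(-1,0,0),\quad(0,1,0),\quad(0,-2,0),\quad(0,-1,1),\quad(0,0,2).
\]
With the words $W_i$ in parentheses, the representing word is
\[
 (x_1\,2\,y_1\,3\,6\,5\,4\,x_1\,1\,y_1)\;a\;
 (x\,4\,z\,5\,y\,1\,6\,2\,x\,3\,y)\;y_1x_1\;
 (z\,a\,1\,4\,3\,2\,a\,5\,z\,6)\;yx.
\]
\end{example}

\section{Balanced parts: a random labelling}\label{sec:prob}
We first treat the graphs for which Lemma~\ref{lem:plain} lists every strict
comparison.

\begin{proposition}\label{prop:random}
If $|A|=|B|=2k$ and no vertex of $B$ has exactly two non-neighbours, then $G$ is
$k$-representable.
\end{proposition}
\begin{proof}
Label the plain frame uniformly at random. By Lemmas~\ref{lem:word}
and~\ref{lem:plain}, it is enough to show that the probability that (P) or (Q)
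holds for some ordered pair $(b,c)$ is less than one.

Fix $(b,c)$. The labels of $M(b)$ and $M(c)$ form a uniformly random pair of sets
with prescribed sizes and prescribed intersection size. Event (Q) requires sizes
$k+1$ and $3$, with two common elements. There are
$(2k)!/\bigl(2!\,1!\,(k-1)!\,(k-2)!\bigr)$ such pairs of sets, of which $k(k-1)$
satisfy~(Q). Its probability is therefore zero or
\[
 q_k=\frac{2\,k!\,(k-1)!}{(2k)!}.
\]
We have $q_3=1/30$, $q_4=1/140$ and $q_{k+1}/q_k=k/(4k+2)<1/2$.

Event (P) requires $M(b)$ and $M(c)$ to be disjoint. Let their sizes be $s$ and
$t$, and put $r=2k-s-t$. Under (P), exactly $k-t$ pairs meet only $M(b)$, exactly
$k-s$ meet only $M(c)$, and exactly $k-r$ meet both. So (P) also requires
$r,s,t\le k$, and its probability is then
\[
 \frac{k!}{(k-r)!\,(k-s)!\,(k-t)!}\bigg/\frac{(2k)!}{r!\,s!\,t!}.
\]
For $k=4$, the triple $(r,s,t)$ is a permutation of $(4,4,0)$, $(4,3,1)$,
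$(4,2,2)$ or $(3,3,2)$. The corresponding probabilities are $1/70$, $4/280$,
$6/420$ and $12/560$, all at most $3/140$.

For $k>4$, condition on the sets $\{x_i,y_i\}$ with $i>4$. Each of these has at
most one internal order compatible with (P). The other eight vertices are
labelled uniformly and independently of these orders, and the intersections of
$M(b),M(c)$ with them must satisfy (P) for four pairs. Hence
\begin{equation}\label{eq:P}
 \Pr(\mathrm P)\le\frac3{140}\,2^{4-k}\qquad(k\ge4).
\end{equation}
It remains to sum over the pairs $(b,c)$.

\emph{The case $k\ge5$.} For a given $(b,c)$, at most one of (P) and (Q) is
possible, depending on whether the two sets intersect. Also, $q_k$ is smaller
than the bound in~\eqref{eq:P}. The total probability is thus at most
\[
 2k(2k-1)\,\frac3{140}\,2^{4-k}\le\frac{27}{28}.
\]
Equality holds at $k=5$, and increasing $k$ by one multiplies the left side by at
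most $\frac12\cdot\frac65\cdot\frac{11}9<1$.

\emph{The case $k=4$.} Form a graph on $B$ by joining $b$ and $c$ when $M(b)$ and
$M(c)$ are disjoint and have total size at least four. In a $K_4$, at most one of
the four sets could have size at most one. The other three would be disjoint
subsets of $A$ of size at least three, which is impossible as $|A|=8$. By
Tur\'an's theorem, at most $21$ of the $28$ unordered pairs are joined. A joined
pair contributes at most $6/140$, through (P) in its two orders. Any other pair
contributes at most $1/140$, through (Q) in at most one order. The total is at
most
\[
 \frac{21\cdot6+7}{140}=\frac{19}{20}.
\]

\emph{The case $k=3$.} In (P), the two sizes lie in $\{0,1,3\}$ and sum to at
least three. So some vertex of $B$ has non-neighbourhood $\{x_1,x_2,x_3\}$ or
$\{y_1,y_2,y_3\}$. For each of the six vertices, this has probability at most
$2/\binom63=1/10$. Event (Q) needs $|M(b)|=4$ and $|M(c)|=3$, which holds for at
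most $3\cdot3=9$ ordered pairs. The total is at most
\[
 \frac6{10}+\frac9{30}=\frac9{10}.\qedhere
\]
\end{proof}

\section{Balanced parts: a vertex with two non-neighbours}\label{sec:two}
We now use the nested frame. A peak of type I or II needs two vertices whose
non-neighbourhoods are complementary outside $\{z,a,y\}$, and a small part $B$
has few such pairs.

\subsection{Counting complementary sets}
Let $|A|=2k$, and fix distinct $z,a\in A$. These two vertices determine the
heights~\eqref{eq:height}. Call $b\in B$ \emph{eligible} if $M(b)\ne\varnothing$
and some vertex of $B$ has greater height. Both ends of a peak are eligible, by
Lemma~\ref{lem:chains}. We shall assume that
\begin{equation}\label{eq:eligible}
 \text{at most $2k-1$ vertices of $B$ are eligible.}
\end{equation}
This always holds when $|B|=2k$, because a vertex of greatest height is not
eligible.

Fix a third vertex $y\in A$ and put $K=A\setminus\{z,a,y\}$, so $|K|=2k-3$. A
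$(k-2)$-subset $S$ of $K$ is \emph{blocked} if there are eligible vertices $b,c$
with
\[
 M(b)\cap K=S,\qquad M(c)\cap K=K\setminus S.
\]
Since $|K\setminus S|=k-1$, different blocked sets use disjoint pairs of eligible
vertices. By~\eqref{eq:eligible}, \emph{at most $k-1$ sets are blocked}. By
Lemma~\ref{lem:chains}, an admissible labelling in which $Y$ is not blocked has
no peak of type I or~II.

\begin{lemma}[Nested non-neighbourhoods]\label{lem:nested}
Let $|A|=2k$. If distinct vertices $z,a\in A$ satisfy $M(z)\subseteq M(a)$
and~\eqref{eq:eligible}, then $G$ is $k$-representable.
\end{lemma}
\begin{proof}
Choose any $y\in A\setminus\{z,a\}$. Since $\binom{2k-3}{k-2}\ge2k-3\ge k$, we
can choose $Y\subseteq K$ that is not blocked. Complete the labelling
arbitrarily. It is admissible and has no exceptional vertex, so type~III does not
occur either. Lemma~\ref{lem:peak} applies.
\end{proof}

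\subsection{Using the exceptional vertex}
The same count settles the remaining balanced graphs when $k\ge4$. For $k=3$, we
choose the labels directly.

\begin{proposition}\label{prop:two}
If $|A|=|B|=2k$ and some vertex has exactly two non-neighbours, then $G$ is
$k$-representable.
\end{proposition}
\begin{proof}
The two parts may be interchanged. By Lemma~\ref{lem:nested}, we may therefore
assume that
\begin{equation}\label{eq:antichain}
 M(s)\not\subseteq M(t)\quad\text{for all distinct $s,t$ in the same part.}
\end{equation}
Let $z$ be any vertex with exactly two non-neighbours $u,u'$, and name the parts
so that $z\in A$. By~\eqref{eq:antichain}, we have $M(u)\cap M(u')=\{z\}$, since
a second common element $s$ would give $M(z)\subseteq M(s)$. Neither $M(u)$ nor
$M(u')$ contains the other, so both have at least two elements. We shall always
choose
\begin{equation}\label{eq:choice}
 y\in M(u)\setminus\{z\},\qquad a\in M(u')\setminus\{z\},\qquad
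 x_1\in M(u)\setminus\{z,y\}\ \text{ if }|M(u)|\ge3.
\end{equation}
Every such labelling is admissible, with exceptional vertex $u$. By
Lemma~\ref{lem:peak}, we need one with no peak.

\emph{Case 1: $k\ge4$.} Fix $y,a,x_1$ subject to~\eqref{eq:choice}. There are
$\binom{2k-4}{k-2}\ge2k-4\ge k$ choices of $Y\subseteq K\setminus\{x_1\}$, so one
of them is not blocked. Complete the labelling arbitrarily. Type~III requires
$k=3$, so there is no peak.

\emph{Case 2: $k=3$, and $z,u'$ can be chosen with $|M(u')|\ge3$.} Take distinct
$p,q\in M(u')\setminus\{z\}$. Neither lies in $M(u)$, so the three vertices of
$A\setminus\{z,p,q\}$ can be labelled $y,x_1,x$ in accordance
with~\eqref{eq:choice}. Consider the two labellings
\[
 (a,y_1)=(p,q)\qquad\text{and}\qquad(a,y_1)=(q,p).
\]
Let $b\prec v\prec c$ be a peak in either of them. Lemma~\ref{lem:chains} shows
that $y_1\notin M(v)$, so $v\ne u'$. Only $u'$ has height $2$, and hence $h(v)=1$
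and $h(b)=h(c)=0$. Note that $M$ and $M'$ agree on nonexceptional vertices of
height $0$. By~\eqref{eq:antichain}, the proper subsets $\{a\}$ and $\{y_1\}$ of
$M(u')$ are not non-neighbourhoods. This excludes type~I and leaves
\begin{align*}
 \text{type II:}\quad&M(b)=\{y_1,y\},\quad M(v)=\{a,x\},\quad M(c)=\{x_1,x,y\};\\
 \text{type III:}\quad&M(v)=\{a,x_1,y\},\quad M(c)=\{x_1,y_1\}.
\end{align*}

Suppose both labellings have a peak. If the first has one of type~III, then
$\{p,x_1,y\}$ is a non-neighbourhood. In the second we have $y_1=p$, so its peak
supplies the non-neighbourhood $\{p,y\}$ or $\{x_1,p\}$. This
contradicts~\eqref{eq:antichain}. By symmetry, both peaks have type~II. Then
\[
 \{p,y\},\quad\{q,y\},\quad\{p,x\},\quad\{q,x\},\quad\{x_1,x,y\}
\]
are the non-neighbourhoods of five distinct neighbours of $z$. But $z$ has only
four neighbours. So one of the two labellings has no peak.

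\emph{Case 3: $k=3$, and Case 2 applies in neither part.} Now, whenever a vertex
has exactly two non-neighbours, so does each of those non-neighbours. Applying
this to $z$, $u$ and $y$ in turn gives
\[
 M(u)=\{z,y\},\qquad M(y)=\{u,f\},\qquad M(f)=\{y,t\}
\]
for some $f\in B$ and $t\in A$. Choose $y_1\in K\setminus\{t\}$ and complete the
labelling arbitrarily. Each type of peak contains a nonexceptional vertex whose
non-neighbourhood includes $y$, and this vertex must be $f$. In type~I it is $b$,
with $M(b)\supseteq\{y,y_1\}$. In type~II it is $c$, with
$M(c)\supseteq\{y,x,x_1\}$. In type~III it is $v$, with
$M(v)\supseteq\{y,x_1,a\}$ because $h(v)>0$. None of these sets is contained in
$\{y,t\}$, so there is no peak.
\end{proof}

\section{The other part sizes}\label{sec:all}
We can now prove Theorem~\ref{thm:main}. Put $k=\lceil N/4\rceil\ge3$ and name
the parts so that $|A|\le|B|$. Then $|A|+|B|\le4k$ and $|A|\le2k$.

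If $|A|=2k$, then $|B|=2k$, and Proposition~\ref{prop:random} or
Proposition~\ref{prop:two} applies.

Otherwise, enlarge $A$ to size $2k$ by adding vertices adjacent to all of $B$.
Let $z$ be one of the new vertices. Since $M(z)=\varnothing$,
Lemma~\ref{lem:nested} applies as soon as we find $a\ne z$
satisfying~\eqref{eq:eligible}.

If at least two vertices were added, let $a$ be another new vertex. All heights
are then zero, so no vertex is eligible.

If only $z$ was added, then $|B|\le2k+1$. Among the $2k-1$ original vertices of
$A$, choose $a$ with $|M(a)|$ largest. The members of $M(a)$ have the greatest
height and are not eligible, so~\eqref{eq:eligible} holds if $|M(a)|\ge2$. If
$|M(a)|\le1$, there are at most $2k-1$ nonedges between the parts. At most $2k-1$
vertices $b\in B$ then have $M(b)\ne\varnothing$, and~\eqref{eq:eligible} holds
again.

The enlarged graph is therefore $k$-representable. Erasing the new letters gives
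a $k$-uniform word representing $G$, which completes the proof of
Theorem~\ref{thm:main}.\hfill$\square$

\end{document}
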